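\documentclass[reqno, 10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Unions of three subrings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lucchini and Mar\'oti classified the coverings of a ring by three
proper subrings. We give a short proof of their theorem by showing
that each such covering is pulled back from one of two rings, of
orders $8$ and $16$. We also give a short proof of their formula for
the covering number of $M_n(q)$.
\end{abstract}

\maketitle

\section{Introduction}

At least three proper subgroups are needed to cover a group. Scorza
\cite{S} proved that if three proper subgroups do cover a group $G$,
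then they are the inverse images of the three subgroups of order $2$
under a homomorphism from $G$ onto the Klein four group. The
corresponding problem for rings was solved by Lucchini and Mar\'oti
\cite{LM}. Here rings are associative, and neither rings nor subrings
are required to have an identity.

Following \cite{LM}, call $(R,S_1,S_2,S_3)$ a \emph{good $4$-tuple} if
the ring $R$ is covered by its proper subrings $S_1$, $S_2$, $S_3$ and
$S_1\cap S_2\cap S_3$ contains no non-zero ideal of $R$. Two tuples
are \emph{equivalent} if they differ by a ring isomorphism and a
reordering of the subrings. Any covering by three proper subrings
becomes good on factoring out the largest ideal that lies in all
three. So the following theorem, the main result of \cite{LM},
describes all these coverings.

\begin{thm}[Lucchini, Mar\'oti]
\label{t1} Up to equivalence there are exactly ten good $4$-tuples,
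namely those of Examples 2.1--2.10.
\end{thm}

It implies a criterion in the style of Scorza.

\begin{thm}[Lucchini, Mar\'oti]
\label{t2} A ring can be covered by three proper subrings precisely
when it maps onto one of the rings of Examples 2.1, 2.2, 2.3, 2.4 and
2.6.
\end{thm}

The proof in \cite{LM} first shows that $|R|\leq 16$. It then works
out the rings with identity case by case, according to their order and
Jacobson radical, and finally looks inside each of them for the rings
without identity. Cohen \cite{Co} extended this method to coverings of
rings with identity by four subrings, and Swartz and Werner \cite{SW}
used the structure theory of finite rings to determine all covering
numbers of rings. We know of no earlier proof of Theorem \ref{t1}
other than the original one.

Our proof needs no preliminary bound on $|R|$, no structure theory,
and no distinction between rings with and without identity. We write
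down one formula for a product modulo $S_1\cap S_2\cap S_3$. The
associative law turns this formula into a homomorphism from $R$ to one
of two fixed rings, and the ten examples are read off as subrings of
these two. The model for this argument is the classical description of
a subalgebra of codimension one, in a commutative complex algebra, by
the equality of two characters or the vanishing of a point derivation.
See Gorin \cite{G}, and \cite[Theorem 3]{GLTU} for polynomial rings. A
related condition, that every subspace containing $1$ be a subalgebra,
is studied in \cite{MMR}.

The arXiv version of \cite{LM} contains one further theorem. Write
$\sigma(R)$ for the least number of proper subrings that cover $R$,
and $M_n(q)$ for the ring of $n$-by-$n$ matrices over $\F_q$.

\begin{thm}[Lucchini, Mar\'oti]
\label{t3} Let $n\geq 2$ have least prime divisor $b$, and let $N(b)$
count the subspaces $U$ of $\F_q^n$ with $\dim U\leq n/2$ and
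$b\nmid\dim U$. Then
$$\sigma(M_n(q))=\frac1b\prod_{\substack{1\leq i<n\\ b\nmid i}}
(q^n-q^i)+N(b).$$
\end{thm}

See also Crestani \cite{Cr}, who showed in addition that this number
is the largest size of a set of elements that pairwise generate
$M_n(q)$. We do not reprove that result. Theorem \ref{t3} is proved in
Section 6, which is independent of Sections 2--5.

\section{Examples}

Let $F=\mathbb{Z}/2\mathbb{Z}$ and $V=F\oplus F$, and let $L_1$,
$L_2$, $L_3$ be the three subspaces of $V$ of dimension $1$. Our two
fixed rings are $B=F\oplus F\oplus F$ and the Kronecker algebra
$K=\left(\begin{smallmatrix}F&V\\0&F\end{smallmatrix}\right)$. Thus
$K$ consists of the triples $(a,v,b)\in F\times V\times F$, multiplied
by the rule
$$(a,v,b)(a',v',b')=(aa',\ av'+b'v,\ bb').$$
Define linear maps $\pi:B\to V$ and $\pi:K\to V$ by
$$\pi(a,b,c)=(a+b,\ a+c)\qquad\text{and}\qquad \pi(a,v,b)=v.$$
In both cases the three sets $\pi^{-1}(L_i)$ are subrings. In $B$ they
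are given by $a=b$, by $a=c$ and by $b=c$. Call a subring $R$ of $B$
or $K$ \emph{full} if $\pi(R)=V$. A full subring is the union of the
proper subrings $S_i=R\cap\pi^{-1}(L_i)$, and we always equip it with
this covering. Permuting the coordinates of $B$, or changing the basis
of $V$ in $K$, replaces the resulting $4$-tuple by an equivalent one.

The ring $F\oplus F$ has five additive subgroups, all of them
subrings: $0$, $F\oplus 0$, $0\oplus F$, the diagonal $\Delta$, and
$F\oplus F$. If $D$ is one of these, put
$$K(D)=\{(a,v,b)\in K\mid (a,b)\in D\},\qquad
T(D)=\{(a,v,b)\in K(D)\mid v_1=a+b\},$$
where $v=(v_1,v_2)$. Clearly $K(D)$ is a full subring of $K$. Since
$a(a'+b')+b'(a+b)=aa'+bb'$, the set $T(D)$ is also a subring, and it
is full if and only if $D\not\subseteq\Delta$. The homomorphism
\begin{equation}
\label{e1}
(a,v,b)\mapsto\begin{pmatrix}a&v_2\\0&b\end{pmatrix}
\end{equation}
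identifies $T(D)$ with the ring of upper triangular matrices whose
diagonal lies in $D$.

We now have ten full subrings, which we number as in \cite{LM}.

\begin{example}
The subring $0\oplus F\oplus F$ of $B$, of order $4$. It has an
identity.
\end{example}

\begin{example}
$K(0)$, of order $4$. All products in it are zero.
\end{example}

\begin{example}
$T(F\oplus 0)$, of order $4$. It has a left identity but no right
identity.
\end{example}

\begin{example}
$T(0\oplus F)$, of order $4$. It has a right identity but no left
identity.
\end{example}

\begin{example}
$B$, of order $8$. It is a Boolean ring with identity.
\end{example}

\begin{example}
$K(\Delta)$, of order $8$. It is commutative with identity, but not
Boolean.
\end{example}

\begin{example}
$T(F\oplus F)$, of order $8$. It is non-commutative with identity.
\end{example}

\begin{example}
$K(0\oplus F)$, of order $8$. It has a right identity but no left
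identity.
\end{example}

\begin{example}
$K(F\oplus 0)$, of order $8$. It has a left identity but no right
identity.
\end{example}

\begin{example}
$K$, of order $16$.
\end{example}

The listed properties show that no two of these rings are isomorphic.
All ten tuples are good. Indeed, $S=S_1\cap S_2\cap S_3$ is $\{0\}$ in
Example 2.1 and $\{0,1\}$ in Example 2.5. Each of the other rings
contains $z=(0,(0,1),0)\notin S$. If $s=(a,0,b)$ is a non-zero element
of $S$, then $sz=az$ and $zs=bz$, so every ideal containing $s$
contains $z$.

To compare with the matrices displayed in \cite{LM}, use the embedding
of $K$ given by
$$(e,(c,d),a)\mapsto
\begin{pmatrix}a&0&0&0\\a+e&e&0&0\\c&0&e&0\\d&0&0&e\end{pmatrix}.$$
The three subrings become $c=0$, $d=0$ and $c+d=0$, and this is their
Example 2.10. Setting $a=0$ gives their Example 2.9 and, after
transposing, 2.8. Setting $a=e$, or $a=e=0$, and deleting the second
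row and column gives 2.6, or 2.2. The others are given by \eqref{e1}
or by diagonal matrices.

\section{Reductions}

Let $R$ be any ring covered by three proper subrings $S_1$, $S_2$,
$S_3$. Scorza's theorem, applied to $(R,+)$, gives an additive
surjection $r\mapsto\bar r$ from $R$ to $V$ under which $S_i$ is the
inverse image of $L_i$. Its kernel is $S=S_1\cap S_2\cap S_3$. The
inverse image of every subspace of $V$ is a subring, being $S$, $R$ or
some $S_i$. Hence
\begin{equation}
\label{e2}
\overline{rs}\in\langle\bar r,\bar s\rangle\qquad\text{for all }r,s\in R,
\end{equation}
where the brackets denote the linear span. Bilinear maps with this
property are easy to describe. Below, elements of $V=F\oplus F$ are
multiplied coordinatewise.

\begin{lemma}
\label{l1} Let $r\mapsto\bar r$ be a linear map from an $F$-vector
space $X$ onto $V$. Let $\mu:X\times X\to V$ be bilinear, with
$\mu(r,s)\in\langle\bar r,\bar s\rangle$ for all $r,s$. Then there are
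unique linear forms $\alpha,\beta:X\to F$ and a unique $\epsilon\in F$
such that
$$\mu(r,s)=\alpha(r)\bar s+\beta(s)\bar r+\epsilon\,\bar r\bar s
\qquad\text{for all }r,s\in X.$$
\end{lemma}

\begin{proof}
Write $X=X_0\oplus\langle x,y\rangle$, where $X_0$ is the kernel of
$r\mapsto\bar r$, and $\bar x=(1,0)$, $\bar y=(0,1)$. For $s\in X_0$
we have $\mu(s,r)\in\langle\bar r\rangle$. So $\bar r\mapsto\mu(s,r)$
is a well-defined linear map of $V$ that preserves every subspace, and
it is therefore a scalar $\alpha(s)$. Similarly
$\mu(r,s)=\beta(s)\bar r$. This defines linear forms $\alpha$, $\beta$
on $X_0$. Extend them to $X$ by the equations
$$\mu(x,y)=\alpha(x)\bar y+\beta(y)\bar x,\qquad
\mu(y,x)=\alpha(y)\bar x+\beta(x)\bar y.$$
The bilinear map
$\delta(r,s)=\mu(r,s)-\alpha(r)\bar s-\beta(s)\bar r$ now vanishes at
$(x,y)$, at $(y,x)$, and whenever one argument is in $X_0$. Moreover
$\delta(r,r)\in\langle\bar r\rangle$ for all $r$. Thus
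$\delta(x,x)=(\epsilon,0)$ and $\delta(y,y)=(0,\epsilon')$ for some
$\epsilon,\epsilon'\in F$, and $\delta(x+y,x+y)=(\epsilon,\epsilon')$
is a multiple of $(1,1)$. So $\epsilon=\epsilon'$ and
$\delta(r,s)=\epsilon\,\bar r\bar s$. Since $\bar x\bar y=0$, each
value assigned to $\alpha$, $\beta$ and $\epsilon$ was forced by the
required formula. This gives uniqueness.
\end{proof}

\begin{prop}
\label{p1} There is a ring homomorphism $\theta$ from $R$ to $B$ or to
$K$ with $\pi(\theta(r))=\bar r$ for all $r\in R$. In particular
$\theta(R)$ is full, $\ker\theta\subseteq S$, and the $S_i$ are the
inverse images of the three subrings covering $\theta(R)$.
\end{prop}

\begin{proof}
The ideal $2R$ lies in $S$, so we may factor it out and regard $R$ as
an $F$-vector space. By \eqref{e2} and Lemma \ref{l1},
\begin{equation}
\label{e3}
\overline{rs}=\alpha(r)\bar s+\beta(s)\bar r+\epsilon\,\bar r\bar s.
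\end{equation}
Applying this twice, we get
\begin{align*}
\overline{(rs)t}&=\alpha(rs)\bar t+
\bigl(\alpha(r)\bar s+\beta(s)\bar r+\epsilon\,\bar r\bar s\bigr)
\bigl(\beta(t)+\epsilon\,\bar t\,\bigr),\\
\overline{r(st)}&=\beta(st)\bar r+
\bigl(\alpha(r)+\epsilon\,\bar r\bigr)
\bigl(\alpha(s)\bar t+\beta(t)\bar s+\epsilon\,\bar s\bar t\,\bigr),
\end{align*}
where a scalar $a$ is identified with $(a,a)\in V$. On subtracting,
all terms containing $\bar s$ cancel, and we are left with
$$\bigl(\alpha(rs)-\alpha(r)\alpha(s)\bigr)\bar t
+\bigl(\beta(s)\beta(t)-\beta(st)\bigr)\bar r
+\epsilon\bigl(\beta(s)-\alpha(s)\bigr)\bar r\bar t=0.$$
For fixed $s$, this expresses the zero function of $(r,t)$ in the form
of Lemma \ref{l1}. By uniqueness the three coefficients vanish. So
$\alpha$ and $\beta$ are ring homomorphisms, and $\alpha=\beta$ if
$\epsilon=1$.

If $\epsilon=0$, then \eqref{e3} says that
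$\theta(r)=(\alpha(r),\bar r,\beta(r))$ is a homomorphism to $K$. If
$\epsilon=1$, write $\bar r=(f(r),g(r))$. By \eqref{e3},
$$(\alpha+f)(rs)=\alpha(r)\alpha(s)+\alpha(r)f(s)+\alpha(s)f(r)+f(r)f(s),$$
so $\alpha+f$ is multiplicative, and likewise $\alpha+g$. Hence
$\theta=(\alpha,\alpha+f,\alpha+g)$ is a homomorphism to $B$. In both
cases $\pi(\theta(r))=\bar r$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

If $(R,S_1,S_2,S_3)$ is good, then the map $\theta$ of Proposition
\ref{p1} is injective, because its kernel is an ideal inside $S$. So
it remains to check that Section 2 lists all full subrings of $B$ and
$K$, up to equivalence.

\begin{prop}
\label{p2} After a permutation of coordinates, a full subring $R$ of
$B$ is $B$ or $0\oplus F\oplus F$.
\end{prop}

\begin{proof}
The kernel of $\pi$ is $\{0,1\}$. So either $R=B$, or $1\notin R$ and
$|R|=4$. The support of $r+s+rs$ is the union of the supports of $r$
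and $s$. Hence if $1\notin R$, some coordinate vanishes on all of $R$.
\end{proof}

\begin{prop}
\label{p3} After a change of basis in $V$, a full subring $R$ of $K$
is some $K(D)$, or some $T(D)$ with $D\not\subseteq\Delta$.
\end{prop}

\begin{proof}
Let $D$ be the image of $R$ under $(a,v,b)\mapsto(a,b)$, and let
$W=\{v\mid(0,v,0)\in R\}$. Then $|R|=|D||W|$. If $W=V$, then $R=K(D)$.
Otherwise choose the basis so that $v_1=0$ on $W$.

If $r=(a,v,a)\in R$, then $r+r^2=(0,v,0)$, and so $v\in W$. Thus the
linear form $v_1$ on $R$ vanishes on the kernel of the form $a+b$. It
is non-zero because $R$ is full, so it equals $a+b$. Hence
$R\subseteq T(D)$ and $D\not\subseteq\Delta$. Finally, $R$ has an
element with $v=(0,1)$. This element has $a=b$, so $(0,1)\in W$ and
$|R|=2|D|=|T(D)|$.
\end{proof}

The proof of Theorem \ref{t1} is complete.

\section{Proof of Theorem \ref{t2}}

A covering of a factor ring by three proper subrings lifts to the ring
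itself. Conversely, by Propositions \ref{p1}, \ref{p2} and \ref{p3}, a
ring covered by three proper subrings maps onto one of the ten rings
of Section 2. Among these, $B$, $T(F\oplus F)$ and $K$ map onto
$F\oplus F$, which is Example 2.1. The homomorphism \eqref{e1} maps
Example 2.8 onto Example 2.4, and Example 2.9 onto Example 2.3. The
other five rings are those named in the theorem. \qed

\section{Proof of Theorem \ref{t3}}

We use the covering of \cite[Section 7]{LM} and the same types of test
elements; see also \cite{BEGHM}. We do not need to count the test
elements, nor to match subspaces with complements. Instead we average
over whole conjugacy classes, with weights in the spirit of
\cite[Lemma 4.5]{SW2}, a criterion which is credited there to Swartz
and to Garonzi, Kappe and Swartz.

Put $M=M_n(q)$ and $G=GL(n,q)$, and identify $\F_q$ with the scalar
matrices. For a prime $a\mid n$, an \emph{$a$-field} is a field $E$
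with $\F_q\subset E\subset M$ and $[E:\F_q]=a$. Let $C(E)$ be its
centralizer in $M$. For a subspace $0\neq U\neq\F_q^n$, let
$M(U)=\{x\in M\mid xU\subseteq U\}$. All the $C(E)$ and $M(U)$ are
proper subrings.

Fix an irreducible polynomial $m_a$ of degree $a$ over $\F_q$. Its
roots in $M$ form one $G$-conjugacy class, with centralizer
$GL(n/a,q^a)$. Each root generates an $a$-field over $\F_q$, and each
$a$-field contains $a$ roots. So the $a$-fields are all conjugate, and
their number is
$$h_a=\frac{|G|}{a\,|GL(n/a,q^a)|}
=\frac1a\prod_{\substack{1\leq i<n\\ a\nmid i}}(q^n-q^i).$$
We must show that $\sigma(M)$ equals $H=h_b+N(b)$.

\begin{prop}
\label{p4} The ring $M$ is covered by the subrings $C(E)$ with $E$ a
$b$-field and the subrings $M(U)$ with $\dim U\leq n/2$ and
$b\nmid\dim U$. Thus $\sigma(M)\leq H$.
\end{prop}

\begin{proof}
Consider the irreducible factors, with multiplicity, of the
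characteristic polynomial of $x\in M$. If one has degree prime to $b$,
then at least two do, since $b\mid n$. One of these, $g$ say, has
degree $k\leq n/2$, and a non-zero vector of $\ker g(x)$ generates an
$x$-invariant subspace of dimension $k$.

Otherwise let $f$ be the product of the distinct irreducible factors,
and put $y=x^{q^n}$. Then $f(y)=f(x)^{q^n}=0$, so $\F_q[y]$ is a
product of extensions of $\F_q$ of degrees divisible by $b$. It
therefore contains a $b$-field $E$, and $x\in C(E)$.
\end{proof}

The maximal subrings of $M$ need not contain $\F_q$ (see \cite{PW}),
but we shall only meet subrings that do. For these we have the
following standard fact.

\begin{lemma}
\label{l2} A proper subring $R$ of $M$ containing $\F_q$ lies in some
$M(U)$ or some $C(E)$.
\end{lemma}

\begin{proof}
Suppose that $R$ acts irreducibly. By Schur's lemma and Wedderburn's
theorem on finite division rings, its centralizer is a field
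$L\supseteq\F_q$. By the density theorem $R=\mathrm{End}_L(\F_q^n)$,
so $L\neq\F_q$. Take for $E$ a subfield of $L$ of prime degree over
$\F_q$.
\end{proof}

\begin{lemma}
\label{l3} Let $k=0$, or let $1\leq k\leq n/2$ and $b\nmid k$. There
is $x_k\in M$ with the following properties.
\begin{enumerate}
\item The subring generated by $x_k$ contains $\F_q$.
\item Apart from $0$ and $\F_q^n$, the $x_k$-invariant subspaces have
dimension $k$ or $n-k$, and there is just one of each such dimension.
\item For each prime $a\mid n$, the number of $a$-fields centralized
by $x_k$ is at most $a$. For $a=b$ it is $1$ if $k=0$, and $0$ if
$k>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega_j$ generate the multiplicative group of $\F_{q^j}$.
According as $k=0$, $0<k<n/2$ or $k=n/2$, let $(A,x_k)$ be
$$(\F_{q^n},\ \omega_n),\qquad
(\F_{q^k}\oplus\F_{q^{n-k}},\ (\omega_k,\omega_{n-k})),\qquad
(\F_{q^k}[t]/(t^2),\ \omega_k+t).$$
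Some positive power of $x_k$ is $1$, and $x_k$ generates $A$ as a
ring. In the second case this holds because the minimal polynomials of
$\omega_k$ and $\omega_{n-k}$ over the prime field are coprime. In the
third it holds because $x_k^{q^k}=\omega_k$.

Identify $\F_q^n$ with $A$, and embed $A$ in $M$ by multiplication.
Then (1) is clear, and (2) holds because the invariant subspaces are
the ideals of $A$. The centralizer of $x_k$ is $\mathrm{End}_A(A)=A$,
so the number in (3) is $1/a$ times the number of roots of $m_a$ in
$A$. There are exactly $a$ roots in the first case and at most $a^2$
in the second. In the third there are at most $a$, as a root $z$
satisfies $z=z^{q^a}\in\F_{q^k}$. If $k>0$, then $A$ maps onto
$\F_{q^k}$, where $m_b$ has no root.
\end{proof}

\begin{lemma}
\label{l4} If $c>b$ is a prime divisor of $n$, then $cH\leq h_c$.
\end{lemma}

\begin{proof}
Put $m=n^2-n^2/b\geq n^2/2$. The product defining $h_a$ has $n-n/a$
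factors, so $h_b\leq q^m/2$. Each subspace counted by $N(b)$ is
spanned by $\lfloor n/2\rfloor$ vectors, so $N(b)\leq q^m$. Thus
$H\leq\frac32q^m$. Next,
$\prod_{j\geq1}(1-q^{-j})\geq\frac12(1-\sum_{j\geq2}2^{-j})=\frac14$
and $n/b-n/c\geq1$. Also $q^n\geq4^c\geq6c^2$, since $n\geq2c$ and
$c\geq3$. Therefore
\[
c\,h_c\geq\tfrac14q^{n^2-n^2/c}\geq\tfrac14q^{m+n}
\geq\tfrac32c^2q^m\geq c^2H.\qedhere
\]
\end{proof}

Now take a covering of $M$ by $\sigma(M)$ proper subrings. Discard
those that do not contain $\F_q$, and enlarge the others as in Lemma
\ref{l2}. By Lemma \ref{l3}(1), the resulting family still covers
every conjugate of every $x_k$. Suppose that it has $u_j$ members
$M(U)$ with $\dim U=j$, and $e_a$ members $C(E)$ with $E$ an
$a$-field. Let $g_j=g_{n-j}$ be the number of $j$-dimensional
subspaces of $\F_q^n$, and put $\eta=\sum_{c>b}c\,e_c/h_c$, summed
over the prime divisors $c>b$ of $n$.

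The group $G$ is transitive on the $j$-dimensional subspaces. So the
proportion of conjugates of $x_k$ that lie in a given $M(U)$, with
$\dim U=j$, equals the proportion of $j$-dimensional subspaces that
are $x_k$-invariant. Likewise, the proportion that lie in a given
$C(E)$, with $E$ an $a$-field, equals the proportion of $a$-fields
centralized by $x_k$. As all conjugates are covered, Lemma \ref{l3}
gives
$$1\leq\frac{e_b}{h_b}+\eta,\qquad
1\leq\frac{u_k+u_{n-k}}{g_k}+\eta,\qquad
1\leq\frac{u_k}{g_k}+\eta$$
for $k=0$, for $0<k<n/2$ with $b\nmid k$, and for $k=n/2$ with
$b\nmid k$, respectively. Multiply each inequality by its denominator
and add. The denominators sum to $H$, and no $u_j$ occurs twice. So,
by Lemma \ref{l4},
$$H\leq e_b+\sum_ju_j+H\eta\leq e_b+\sum_ju_j+\sum_{c>b}e_c
\leq\sigma(M).$$
Together with Proposition \ref{p4}, this proves Theorem \ref{t3}. \qed

\end{document}
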